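\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Dm}{D_-}
\newcommand{\Dp}{D_+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Res}{\mathcal{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A convergence rate by duality]
{A short duality proof of a convergence rate for difference methods for
degenerate convection-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Karlsen, Risebro, and Storr{\o}sten proved that semi-discrete monotone
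difference methods for strongly degenerate convection-diffusion equations
in $\R^d$ have a local $L^1$ error of size $\mathcal{O}(h^{2/(19+d)})$,
where $h$ is the grid size. We give a short proof of their theorem. It
yields the better bound $\mathcal{O}(h^{1/5})$ in every dimension, and the
numerical flux need not split. Kinetic formulations and discrete chain
rules are replaced by one energy estimate for a linear dual problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Classical error bounds for convection-diffusion problems contain constants
that grow exponentially as the diffusion becomes small, and they say
nothing once it vanishes. This paper concerns bounds that survive in that
limit. We consider the Cauchy problem
\begin{equation}\label{eq:CD}
  \begin{cases}
    \partial_t u+\nabla\cdot f(u)=\Delta A(u), & (t,x)\in\Pi_T=(0,T)\times\R^d,\\
    u(0,x)=u_0(x), & x\in\R^d,
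  \end{cases}
\end{equation}
under the assumptions
\begin{equation}\label{eq:assump}
  \begin{gathered}
    f\in C^1(\R;\R^d),\qquad A\in C^1(\R),\quad A(0)=0,\quad A'\ge0,\\
    u_0\in L^1(\R^d)\cap L^\infty(\R^d)\cap BV(\R^d).
  \end{gathered}
\end{equation}
Since $A'$ may vanish on whole intervals, shocks can form, and one works
with entropy solutions. Their theory is due to Kru\v{z}kov \cite{Kruzkov}
for $A\equiv0$, and to Vol'pert and Hudjaev \cite{VH} and Carrillo
\cite{Carrillo} in general. A kinetic theory was built by Chen and
Perthame \cite{CP}.

Monotone difference and finite volume methods converge to the entropy
solution \cite{EK2000,EGHM,KR2001}. If $u_h$ is the numerical solution on
a grid of size $h$, one asks for an exponent $\gamma>0$ with
\begin{equation*}
  \norm{u_h(t)-u(t)}_{L^1(B_R)}\le Ch^\gamma,\qquad B_R=\{\abs{x}<R\},
\end{equation*}
where $C$ involves no lower bound on $A'$. For conservation laws,
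Kuznetsov \cite{Kuznetsov} obtained $\gamma=1/2$. For nonlinear degenerate
diffusion and $d=1$, Karlsen, Koley, and Risebro \cite{KKR} obtained
$\gamma=1/11$, and Karlsen, Risebro, and Storr{\o}sten \cite{KRS2014}
raised this to $1/3$. The latter authors then proved in \cite{KRS2016}
that $\gamma=2/(19+d)$ is admissible for every $d$. Their proof, the only
one we know of in several dimensions, compares regularized kinetic
formulations of the equation and of the method. Most of the effort goes
into matching the continuous and discrete parabolic dissipation terms.

We prove their theorem, with
\begin{equation*}
  \gamma=\frac15\qquad\text{for all $d\ge1$},
\end{equation*}
by an argument in which no such matching is needed. Let us outline it. As
in \cite{KRS2016}, we replace $A$ by $A^\eta(u)=A(u)+\eta u$ in the
equation and in the method, and call the solutions $u^\eta$ and
$u_h^\eta$. Each replacement costs $\mathcal{O}(\sqrt\eta)$. The difference
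$z=u_h^\eta-u^\eta$ solves a linear equation
\begin{equation*}
  \partial_tz+\nabla\cdot(bz)-\Delta(az)=\text{truncation error},
\end{equation*}
where $a\ge\eta$ and $b$ are bounded difference quotients of $A^\eta$ and
$f$. The truncation error is small in $L^2(0,T;H^{-2})$. It therefore
suffices to bound $\Delta\phi$ in $L^2$ for solutions of the dual equation
\begin{equation*}
  \partial_t\phi+b\cdot\nabla\phi+a\Delta\phi=0 .
\end{equation*}
Multiplying by $\Delta\phi$ gives, with norms in $L^2(\Pi_T)$,
\begin{equation*}
  \eta\norm{\Delta\phi}^2\le\text{data}+C\norm{\nabla\phi}\norm{\Delta\phi}.
\end{equation*}
Treating the last term by Gronwall's inequality would produce a factor
$e^{C/\eta}$. However, the maximum principle bounds $\norm{\phi}$
uniformly in $\eta$, and
$\norm{\nabla\phi}^2\le\norm{\phi}\norm{\Delta\phi}$. The last term is thus
at most $C\norm{\Delta\phi}^{3/2}$, and we get
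$\norm{\Delta\phi}=\mathcal{O}(\eta^{-2})$. The total error is of order
$\sqrt\eta+h\eta^{-2}$, which equals $2h^{1/5}$ for $\eta=h^{2/5}$.

The tools are classical. Duality is Holmgren's uniqueness method, used by
Ole\u{\i}nik \cite{Oleinik} for conservation laws and standard for
nonlinear diffusion \cite{Vazquez}. Tadmor \cite{Tadmor} used it to
estimate errors for convex conservation laws. Closest to our use of it are
the a posteriori estimates of Nochetto, Schmidt, and Verdi \cite{NSV}, who
measure the residual of a degenerate parabolic equation in negative norms
through a dual problem in nondivergence form, and of Chen, Nochetto, and
Schmidt \cite{CNS}, who include advection. The point made here is that the
dual estimate loses only a power of $\eta$ for an arbitrary nonlinear
flux, so that it can be balanced against the viscosity error. We do not
claim that $1/5$ is optimal, and for $d=1$ we do not recover the exponent
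$1/3$.

Section~\ref{sec:entropy} recalls the facts about entropy solutions that
we quote. Section~\ref{sec:method} defines the method and states the
theorem. Section~\ref{sec:estimates} contains three lemmas, which are
combined in Section~\ref{sec:proof}. The elementary properties of the
method are proved in Appendix~\ref{app:basic}.

\section{Entropy solutions and viscous approximations}\label{sec:entropy}

Subtracting a constant from $f$, we assume $f(0)=0$. We write
$\norm{\cdot}_p$ for the norm of $L^p(\R^d)$ and set
\begin{equation*}
  M=\norm{u_0}_\infty,\qquad V=\abs{u_0}_{BV}.
\end{equation*}
We exclude the trivial case $u_0=0$, so that $M,V>0$.

\begin{definition}
A bounded function $u\in L^\infty(0,T;L^1(\R^d))\cap C((0,T);L^1(\R^d))$
with $A(u)\in L^2(0,T;H^1(\R^d))$ is an \emph{entropy solution} of
\eqref{eq:CD} if
\begin{multline*}
  \iint_{\Pi_T}\abs{u-c}\partial_t\phi+\sign(u-c)(f(u)-f(c))\cdot\nabla\phi
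  +\abs{A(u)-A(c)}\Delta\phi\,dx\,dt\\
  +\int_{\R^d}\abs{u_0-c}\phi(0,x)\,dx\ge0
\end{multline*}
for every $c\in\R$ and every nonnegative
$\phi\in C_c^\infty([0,T)\times\R^d)$.
\end{definition}

For $0\le\eta\le1$ put $A^\eta(u)=A(u)+\eta u$ and consider
\begin{equation}\label{eq:visc}
  \partial_tu^\eta+\nabla\cdot f(u^\eta)=\Delta A^\eta(u^\eta),\qquad
  u^\eta(0)=u_0 .
\end{equation}
The only nonlinear theory we quote is the following standard statement,
see \cite{VH,Carrillo} and also \cite{CG,KR2001,KR2003}. It contains no
rate of convergence.

\begin{lemma}\label{lem:known}
Assume \eqref{eq:assump}. For each $\eta\in[0,1]$, problem \eqref{eq:visc}
has a unique entropy solution $u^\eta$. It belongs to
$C([0,T];L^1(\R^d))$, solves \eqref{eq:visc} in the sense of
distributions, and satisfies
\begin{equation*}
  \norm{u^\eta(t)}_\infty\le M,\qquad\abs{u^\eta(t)}_{BV}\le V .
\end{equation*}
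As $\eta\downarrow0$, $u^\eta$ converges in
$C([0,T];L^1_{\mathrm{loc}}(\R^d))$ to the entropy solution $u=u^0$ of
\eqref{eq:CD}.
\end{lemma}

Given $\eta$ and $\tau\in(0,T]$, define the \emph{residual} of a bounded
function $w\in C([0,T];L^2(\R^d))$ by
\begin{equation*}
  \Res(w,\phi)=\int_{\R^d}w\phi\,dx\Big|_{t=0}^{t=\tau}
  -\iint_{\Pi_\tau}w\,\partial_t\phi+f(w)\cdot\nabla\phi+A^\eta(w)\Delta\phi\,dx\,dt .
\end{equation*}
The functions $u^\eta$, $f(u^\eta)$, and $A^\eta(u^\eta)$ are continuous
in time with values in $L^2$. Hence $u^\eta\in C^1([0,T];H^{-2}(\R^d))$,
and
\begin{equation}\label{eq:weak}
  \Res(u^\eta,\phi)=0\qquad\text{for all }\phi\in C^1([0,\tau];H^2(\R^d)).
\end{equation}

\section{The difference method and the main result}\label{sec:method}

Let $h>0$. A \emph{grid function} is a function on $\R^d$ that is constant
on each cell $h\alpha+[-h/2,h/2)^d$, $\alpha\in\Z^d$. The integrable grid
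functions form a closed subspace $X_h$ of $L^1(\R^d)$. With
$e_1,\dots,e_d$ the standard basis, we define, for any function $v$ on
$\R^d$ or on $h\Z^d$,
\begin{equation*}
  S_iv=v(\cdot+he_i),\qquad
  D^i_\pm v=\pm\frac{v(\cdot\pm he_i)-v}{h},\qquad
  \Delta_hv=\sum_{i=1}^d\Dm^i\Dp^iv .
\end{equation*}

\begin{definition}
A \emph{monotone numerical flux} for the component $f^i$ of $f$ is a
locally Lipschitz function $F^i:\R^2\to\R$ that is nondecreasing in its
first argument, nonincreasing in its second, and satisfies
$F^i(s,s)=f^i(s)$.
\end{definition}

Let $u_{0,h}\in X_h$ be given by the cell averages of $u_0$. The
semi-discrete method is the ordinary differential equation in $X_h$
\begin{equation}\label{eq:scheme}
  \partial_tu_h+\sum_{i=1}^d\Dm^iF^i(u_h,S_iu_h)=\Delta_hA(u_h),\qquad
  u_h(0)=u_{0,h}.
\end{equation}
By Lemma~\ref{lem:basic} it has a unique solution, and $\abs{u_h}\le M$.
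Let $L$ be a common Lipschitz constant for $f$ and $A$ on $[-M,M]$ and for
$F^1,\dots,F^d$ on $[-M,M]^2$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:assump}, and let $F^1,\dots,F^d$ be monotone numerical
fluxes. Let $u$ be the entropy solution of \eqref{eq:CD} and let $u_h$
solve \eqref{eq:scheme}. For all $R,T>0$ there is a constant $C$,
depending only on $d$, $R$, $T$, $L$, $M$, $V$, and $\norm{u_0}_1$, such
that
\begin{equation*}
  \norm{u_h(t)-u(t)}_{L^1(B_R)}\le C\min\{h,1\}^{1/5},\qquad t\in[0,T],\ h>0 .
\end{equation*}
\end{theorem}

\begin{remark}
Since $\min\{h,1\}^{1/5}\le h^{2/(19+d)}$, this contains the main theorem
of \cite{KRS2016}. There the fluxes are also required to be $C^1$ and of
the form $F^i(r,s)=F^i_1(r)+F^i_2(s)$. We need neither condition, so the
Godunov flux is covered as well.
\end{remark}

From now on, $C$ denotes constants with the dependence stated in the
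theorem. In particular, $C$ never depends on $h$ or $\eta$. The error is
at most $2M\abs{B_R}$, so we may and do assume $h\le1$.

\section{Discrete and dual estimates}\label{sec:estimates}

\subsection{Adding viscosity to the difference method}

For $0\le\eta\le1$, let $u_h^\eta$ solve \eqref{eq:scheme} with $A^\eta$
in place of $A$, that is,
\begin{equation}\label{eq:viscscheme}
  \partial_tu_h^\eta+\A_\eta(u_h^\eta)=0,\qquad u_h^\eta(0)=u_{0,h},
\end{equation}
where
\begin{equation*}
  \A_\eta(v)=\sum_{i=1}^d\Dm^iF^i(v,S_iv)-\Delta_hA^\eta(v).
\end{equation*}
Thus $u_h^0=u_h$. The first lemma is a lattice form of Kuznetsov's
viscosity estimate \cite{Kuznetsov}. For counterparts at the level of the
differential equation, see \cite{CG,EK2002}.

\begin{lemma}\label{lem:shift}
For $0\le\theta\le\eta\le1$, $y\in h\Z^d$, and $t\in[0,T]$,
\begin{equation*}
  \norm{u_h^\eta(t,\cdot+y)-u_h^\theta(t)}_1\le V\sqrt{\abs{y}^2+2d(\eta-\theta)t}.
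\end{equation*}
In particular,
$\abs{u_h^\eta(t)}_{BV}=\sum_i\norm{\Dp^iu_h^\eta(t)}_1\le dV$.
\end{lemma}

\begin{proof}
Put $\kappa=\eta-\theta$, $w_y=u_h^\eta(t,\cdot+y)-u_h^\theta(t)$, and
$g(t,y)=\norm{w_y}_1$. The function $g$ is bounded on $[0,T]\times h\Z^d$
and Lipschitz in $t$. The operator $\A_\eta=\A_\theta-\kappa\Delta_h$
commutes with lattice translations, so
\begin{equation*}
  \partial_tw_y+\A_\theta\bigl(u_h^\eta(t,\cdot+y)\bigr)-\A_\theta\bigl(u_h^\theta(t)\bigr)
  =\frac{\kappa}{h^2}\sum_{i=1}^d\bigl(w_{y+he_i}-2w_y+w_{y-he_i}\bigr).
\end{equation*}
Multiply by $\sign(w_y)$, integrate in $x$, and use
Lemma~\ref{lem:basic}(i). This gives $\partial_tg\le\kappa\Delta_hg$ for
a.e.\ $t$, where $\Delta_h$ now acts on $y$. Since
$2g\Delta_hg\le\Delta_h(g^2)$ and $\Delta_h\abs{y}^2=2d$, the function
\begin{equation*}
  H(t,y)=g(t,y)^2-V^2\bigl(\abs{y}^2+2d\kappa t\bigr)
\end{equation*}
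satisfies $\partial_tH\le\kappa\Delta_hH$. By convexity, so does its
positive part $H^+$. As $g$ is bounded, $H^+$ vanishes for $y$ outside a
fixed finite set, and summing over $y$ shows that $\sum_yH^+(t,y)$ is
nonincreasing. Finally, cell averaging is an $L^1$ contraction, so
$g(0,y)\le\norm{u_0(\cdot+y)-u_0}_1\le V\abs{y}$. Hence $H^+$ vanishes at
$t=0$, and therefore for all $t$. For the last assertion, take
$\theta=\eta$ and $y=he_i$.
\end{proof}

\subsection{Truncation error}

In the rest of this section we fix $0<\eta\le1$ and $0<\tau\le T$, and
$\norm{\cdot}$ without a subscript is the norm of $L^2(\Pi_\tau)$.

\begin{lemma}\label{lem:residual}
For every $\phi\in C^1([0,\tau];H^2(\R^d))$,
\begin{equation*}
  \abs{\Res(u_h^\eta,\phi)}\le Ch\bigl(\eta^{-1/2}\norm{\nabla\phi}+\norm{\Delta\phi}\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Write $v=u_h^\eta$ and $\partial_i=\partial_{x_i}$. By
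\eqref{eq:viscscheme} and summation by parts,
\begin{equation*}
  \Res(v,\phi)=\sum_{i=1}^d\iint_{\Pi_\tau}F^i(v,S_iv)\Dp^i\phi-f^i(v)\partial_i\phi
  +A^\eta(v)\bigl(\Dm^i\Dp^i\phi-\partial_i^2\phi\bigr)\,dx\,dt .
\end{equation*}
We insert the identities
\begin{align*}
  \Dp^i\phi(x)&=\int_0^1\partial_i\phi(x+she_i)\,ds,\\
  \Dm^i\Dp^i\phi(x)&=\int_{-1}^1(1-\abs{s})\,\partial_i^2\phi(x+she_i)\,ds,
\end{align*}
and move the translations onto $v$. The result is
\begin{equation*}
  \Res(v,\phi)=\sum_{i=1}^d\iint_{\Pi_\tau}p_i\,\partial_i\phi+q_i\,\partial_i^2\phi\,dx\,dt,
\end{equation*}
where
\begin{align*}
  p_i(x)&=\int_0^1\Bigl[F^i\bigl(v(x-she_i),v(x+(1-s)he_i)\bigr)-F^i\bigl(v(x),v(x)\bigr)\Bigr]ds,\\
  q_i(x)&=\int_{-1}^1(1-\abs{s})\bigl[A^\eta(v(x-she_i))-A^\eta(v(x))\bigr]ds .
\end{align*}
Since $v$ is a grid function, each of its values occurring here equals
$v(x)$ or $v(x\pm he_i)$. Therefore
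\begin{equation*}
  \abs{p_i}\le Lh\bigl(\abs{\Dm^iv}+\abs{\Dp^iv}\bigr),\qquad
  \abs{q_i}\le h\bigl(\abs{\Dm^iA^\eta(v)}+\abs{\Dp^iA^\eta(v)}\bigr).
\end{equation*}
By Lemma~\ref{lem:basic}(iii), $\norm{p_i}\le Ch\eta^{-1/2}$ and
$\norm{q_i}\le Ch$. It remains to apply the Cauchy--Schwarz inequality and
to note that $\norm{\partial_i^2\phi}\le\norm{\Delta\phi}$ by Plancherel's
theorem.
\end{proof}

\subsection{The dual problem}

Let $a$ and $b=(b^1,\dots,b^d)$ be smooth on $[0,\tau]\times\R^d$, with
bounded derivatives of all orders, and suppose that
\begin{equation}\label{eq:ab}
  \eta\le a\le L+1,\qquad\abs{b}\le L .
\end{equation}
For $\psi\in C_c^\infty(\R^d)$, consider the backward problem
\begin{equation}\label{eq:dual}
  \partial_t\phi+b\cdot\nabla\phi+a\Delta\phi=0\quad\text{in }\Pi_\tau,\qquad
  \phi(\tau)=\psi .
\end{equation}
By classical linear theory \cite{LSU}, it has a solution that lies in
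$C^1([0,\tau];H^k(\R^d))$ for every $k$, and bounded classical sub- and
supersolutions obey the comparison principle. The bounds in the next lemma
involve no derivatives of $a$ or $b$.

\begin{lemma}\label{lem:dual}
If $\psi\in C_c^\infty(B_{R+1})$ and $\abs{\psi}\le1$, then
$\abs{\phi}\le1$ and
\begin{equation*}
  \eta^{-1/2}\norm{\nabla\phi}+\norm{\Delta\phi}
  \le C\bigl(\eta^{-2}+\eta^{-1/2}\norm{\nabla\psi}_2\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Comparison with constants gives $\abs{\phi}\le1$. Let
$\omega(x)=\exp\bigl(R+2-\sqrt{1+|x|^2}\bigr)$, so that
$\abs{\psi}\le\omega$. Since $\sqrt{1+|x|^2}$ is convex and
$1$-Lipschitz, we have $\abs{\nabla\omega}\le\omega$ and
$\Delta\omega\le\omega$. Thus
$b\cdot\nabla\omega+a\Delta\omega\le(2L+1)\omega$, and comparison gives
$\abs{\phi}\le e^{(2L+1)(\tau-t)}\omega$. In particular
$\norm{\phi}\le C$. With $Y=\norm{\Delta\phi}$, it follows that
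\begin{equation}\label{eq:interp}
  \norm{\nabla\phi}^2=-\iint_{\Pi_\tau}\phi\,\Delta\phi\,dx\,dt\le CY .
\end{equation}

Now multiply \eqref{eq:dual} by $\Delta\phi$ and integrate over
$\Pi_\tau$:
\begin{equation*}
  \frac12\norm{\nabla\phi(0)}_2^2+\iint_{\Pi_\tau}a\abs{\Delta\phi}^2dx\,dt
  =\frac12\norm{\nabla\psi}_2^2-\iint_{\Pi_\tau}(b\cdot\nabla\phi)\,\Delta\phi\,dx\,dt .
\end{equation*}
By \eqref{eq:ab} and \eqref{eq:interp},
\begin{equation*}
  \eta Y^2\le\tfrac12\norm{\nabla\psi}_2^2+CY^{3/2}.
\end{equation*}
One of the two terms on the right is at least $\eta Y^2/2$. So either
$Y\le\eta^{-1/2}\norm{\nabla\psi}_2$ or $Y\le(2C/\eta)^2$, which bounds
$Y$ as claimed. Finally, \eqref{eq:interp} gives
$\eta^{-1/2}\norm{\nabla\phi}\le\eta^{-1}+CY$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The error at fixed viscosity}

\begin{lemma}\label{lem:error}
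For $0<\eta\le1$, $0<h\le1$, and $\tau\in[0,T]$,
\begin{equation*}
  \norm{u_h^\eta(\tau)-u^\eta(\tau)}_{L^1(B_R)}
  \le C\biggl(\frac{h}{\eta^2}+\sqrt{\frac h\eta}\biggr).
\end{equation*}
\end{lemma}

\begin{proof}
Let $z=u_h^\eta-u^\eta$. Poincar\'e's inequality on each cell gives
$\norm{z(0)}_1\le Ch$, so we may assume $\tau>0$. At the points of
$\Pi_\tau$ where $z\ne0$, set
\begin{equation*}
  a=\frac{A^\eta(u_h^\eta)-A^\eta(u^\eta)}{z},\qquad
  b=\frac{f(u_h^\eta)-f(u^\eta)}{z}.
\end{equation*}
At all other points of $\R\times\R^d$, set $a=\eta$ and $b=0$. These
measurable functions satisfy \eqref{eq:ab}. So do their standard
mollifications $a_n$ and $b_n$, which converge to $a$ and $b$ almost
everywhere.

Take $\psi$ as in Lemma~\ref{lem:dual}, and let $\phi_n$ solve
\eqref{eq:dual} with the coefficients $a_n,b_n$. Subtracting
\eqref{eq:weak} from the definition of $\Res(u_h^\eta,\phi_n)$, we obtain
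the error equation
\begin{multline*}
  \int_{\R^d}z(\tau)\psi\,dx=\int_{\R^d}z(0)\phi_n(0)\,dx+\Res(u_h^\eta,\phi_n)\\
  +\iint_{\Pi_\tau}z\,(b-b_n)\cdot\nabla\phi_n+z\,(a-a_n)\Delta\phi_n\,dx\,dt .
\end{multline*}
The last integral tends to zero as $n\to\infty$. Indeed, $z(b-b_n)$ and
$z(a-a_n)$ tend to zero in $L^2(\Pi_\tau)$ by dominated convergence, while
$\nabla\phi_n$ and $\Delta\phi_n$ stay bounded there by
Lemma~\ref{lem:dual}. We bound the other two terms by
Lemmas~\ref{lem:residual} and \ref{lem:dual}, and find
\begin{equation}\label{eq:weakerror}
  \int_{\R^d}z(\tau)\psi\,dx\le Ch\bigl(\eta^{-2}+\eta^{-1/2}\norm{\nabla\psi}_2\bigr).
\end{equation}

Let $J_\delta$ be a standard even, nonnegative mollifier supported in
$B_\delta$, where $0<\delta\le1$, and choose
\begin{equation*}
  \psi=J_\delta\star\sigma,\qquad\sigma=\mathbf{1}_{B_R}\sign(z(\tau)).
\end{equation*}
This $\psi$ is admissible, and $\norm{\nabla\psi}_2\le C/\delta$. By
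Lemmas~\ref{lem:known} and \ref{lem:shift},
$\abs{z(\tau)}_{BV}\le(d+1)V$, whence
$\norm{z(\tau)-J_\delta\star z(\tau)}_1\le C\delta$. So
\eqref{eq:weakerror} yields
\begin{align*}
  \norm{z(\tau)}_{L^1(B_R)}
  &=\int_{\R^d}z(\tau)\psi\,dx+\int_{\R^d}\bigl(z(\tau)-J_\delta\star z(\tau)\bigr)\sigma\,dx\\
  &\le C\Bigl(\frac{h}{\eta^2}+\frac{h}{\delta\sqrt\eta}+\delta\Bigr).
\end{align*}
Now take $\delta=\sqrt h$.
\end{proof}

\subsection{Concluding the proof}

Let $t\in[0,T]$. Lemma~\ref{lem:shift} with $y=0$ gives
\begin{equation}\label{eq:discvisc}
  \norm{u_h^\eta(t)-u_h^\theta(t)}_1\le V\sqrt{2dT\eta},\qquad0\le\theta\le\eta\le1 .
\end{equation}
For fixed $0<\theta\le\eta$, let $h\to0$ in \eqref{eq:discvisc}, using
Lemma~\ref{lem:error}. Then let $\theta\to0$, using Lemma~\ref{lem:known}.
This recovers the known viscosity estimate
\begin{equation}\label{eq:contvisc}
  \norm{u^\eta(t)-u(t)}_{L^1(B_R)}\le V\sqrt{2dT\eta}.
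\end{equation}
Finally, write
\begin{equation*}
  u_h-u=(u_h-u_h^\eta)+(u_h^\eta-u^\eta)+(u^\eta-u).
\end{equation*}
The three differences are bounded by \eqref{eq:discvisc} with $\theta=0$,
by Lemma~\ref{lem:error}, and by \eqref{eq:contvisc}, respectively. Hence
\begin{equation*}
  \norm{u_h(t)-u(t)}_{L^1(B_R)}\le C\biggl(\sqrt\eta+\frac h{\eta^2}+\sqrt{\frac h\eta}\biggr).
\end{equation*}
For $\eta=h^{2/5}$ the terms in parentheses are $h^{1/5}$, $h^{1/5}$, and
$h^{3/10}$. As $h\le1$, Theorem~\ref{thm:main} follows. \qed

\appendix

\section{Basic properties of the difference method}\label{app:basic}

The following facts are standard for monotone methods, compare
\cite{CM,EK2000,Osher}. We prove them for completeness.

\begin{lemma}\label{lem:basic}
Let $0\le\eta\le1$ and $h>0$.
\begin{itemize}
\item[(i)] For all $v,w\in X_h$,
\begin{equation*}
  \int_{\R^d}\sign(v-w)\bigl(\A_\eta(v)-\A_\eta(w)\bigr)\,dx\ge0 .
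\end{equation*}
\item[(ii)] Problem \eqref{eq:viscscheme} has a unique solution
$u_h^\eta\in C^1([0,T];X_h)$, and $\abs{u_h^\eta}\le M$.
\item[(iii)] For $1\le i\le d$,
\begin{equation*}
  \eta\norm{D_\pm^iu_h^\eta}_{L^2(\Pi_T)}^2+\norm{D_\pm^iA^\eta(u_h^\eta)}_{L^2(\Pi_T)}^2\le C .
\end{equation*}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\A_\eta(v)=\sum_i\Dm^iG^i(v,S_iv)$, where
\begin{equation*}
  G^i(r,s)=F^i(r,s)-\frac{A^\eta(s)-A^\eta(r)}{h}
\end{equation*}
is nondecreasing in $r$ and nonincreasing in $s$. Let $v,w$ be bounded
grid functions and put $\chi=\mathbf{1}_{\{v>w\}}$. If $v-w$ or $\chi$ is
integrable, summation by parts gives
\begin{equation}\label{eq:kato}
  \begin{split}
    &\int_{\R^d}\chi\bigl(\A_\eta(v)-\A_\eta(w)\bigr)\,dx\\
    &\qquad=-\sum_{i=1}^d\int_{\R^d}\Dp^i\chi\,\bigl[G^i(v,S_iv)-G^i(w,S_iw)\bigr]dx\ge0 .
  \end{split}
\end{equation}
To see the sign, note that where $\Dp^i\chi>0$ we have $v\le w$ and
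$S_iv>S_iw$, so the bracket is nonpositive. Where $\Dp^i\chi<0$ it is
likewise nonnegative. Adding the inequality with $v$ and $w$ interchanged
proves (i).

(ii) Since $\norm{v}_\infty\le h^{-d}\norm{v}_1$ on $X_h$, the map
$\A_\eta:X_h\to X_h$ is Lipschitz on bounded sets. So there is a unique
maximal solution $v$. The operator $\A_\eta$ vanishes on constants, and
the set $\{\abs{v(t)}>M\}$ has finite measure. Thus \eqref{eq:kato},
applied to the pairs $(v,M)$ and $(-M,v)$, shows that $\int(v-M)^+dx$ and
$\int(-M-v)^+dx$ are nonincreasing in time. Both vanish initially, so
$\abs{v}\le M$. Consequently $\norm{\A_\eta(v)}_1\le K\norm{v}_1$ with a
constant $K=K(d,L,h)$, and the solution is global.

(iii) Monotonicity implies $(F^i(r,s)-f^i(\xi))(s-r)\le0$ for all $\xi$
between $r$ and $s$. Hence
\begin{equation*}
  F^i(r,s)(s-r)\le\Phi^i(s)-\Phi^i(r),\qquad\Phi^i(s)=\int_0^sf^i(\xi)\,d\xi .
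\end{equation*}
Multiplying \eqref{eq:viscscheme} by $v=u_h^\eta$ and summing by parts, we
get
\begin{align*}
  \frac12\frac{d}{dt}\norm{v}_2^2+\sum_{i=1}^d\int_{\R^d}\Dp^iA^\eta(v)\,\Dp^iv\,dx
  &=\sum_{i=1}^d\int_{\R^d}F^i(v,S_iv)\,\Dp^iv\,dx\\
  &\le\sum_{i=1}^d\int_{\R^d}\Dp^i\Phi^i(v)\,dx=0 .
\end{align*}
The product $\Dp^iA^\eta(v)\,\Dp^iv$ dominates both $\eta\abs{\Dp^iv}^2$
and $(L+1)^{-1}\abs{\Dp^iA^\eta(v)}^2$. Integrating in time and using
$\norm{u_{0,h}}_2^2\le M\norm{u_0}_1$ proves the bound for $\Dp^i$. The
bound for $\Dm^i$ follows by translation.
\end{proof}

\end{document}
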